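\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Complete self-shrinkers asymptotic to isoparametric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Spruck constructed self-shrinking ends asymptotic to isoparametric cones. We determine which of these ends belong to complete embedded self-shrinkers, for all but finitely many types of isoparametric families with at least three principal curvatures. In each such family exactly one cone occurs. This gives nonflat, asymptotically conical, embedded self-shrinkers in all Euclidean spaces of sufficiently large even dimension, infinitely many of them with inhomogeneous links. When the minimal cone of a family is unstable, infinitely many cones of the family occur.
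\end{abstract}

\maketitle

\section{Introduction}

A self-shrinker is a hypersurface $\Sigma\subset\R^{n+1}$ whose mean curvature, position vector and unit normal satisfy
\[
H=-\tfrac12X\cdot\nu .
\]
Equivalently, $\sqrt{-t}\,\Sigma$ moves by mean curvature, or $\Sigma$ is critical for the Gaussian area $\int e^{-|X|^2/4}$. By Huisken's monotonicity formula \cite{Hu}, self-shrinkers model the singularities of the flow. An end of $\Sigma$ is \emph{asymptotic} to a regular cone if its dilations by factors tending to $0$ converge smoothly to the cone, with multiplicity one, away from the origin. Wang \cite{W} proved that the cone determines the end, and that some cones are not asymptotic cones of any complete embedded self-shrinker. It is therefore a basic problem to decide which cones do occur.

In $\R^3$, complete embedded examples have been obtained by gluing \cite{KKM,Ng} and by min-max \cite{BNS,Ke}. In $\R^4,\dots,\R^7$ there are the $O(p)\times O(q)$-invariant examples of Angenent, Ilmanen and Vel\'azquez, described in \cite{Il}, which come from the instability of the minimal quadratic cone. We know of no earlier nonflat, complete, embedded example asymptotic to a regular cone in higher dimensions.

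Incomplete ends are easier to find. Kleene and M\o ller \cite{KM} constructed them for rotational cones and showed that none extends to a complete embedded self-shrinker. Chang and Spruck \cite{CS} constructed them for cones over isoparametric hypersurfaces. The bi-rotational ends and their immersed continuations are studied in \cite{P,SN}, and Riedler \cite{R} used isoparametric families to build closed self-shrinkers. In this paper we ask which of the Chang--Spruck ends close up.

We recall M\"unzner's structure theory \cite{Mu}. An isoparametric family in $\Sp^n$ has $g\in\{1,2,3,4,6\}$ distinct principal curvatures, with alternating multiplicities $a\le b$, and $n-1=g(a+b)/2$. We assume $g\ge2$. There are two focal submanifolds $F_1,F_2$, of codimensions $a+1$ and $b+1$. The distance $\theta$ to $F_1$ takes values in $[0,\pi/g]$, with $F_2=\{\theta=\pi/g\}$. The remaining level sets $\Gamma_\theta$ are the hypersurfaces of the family, and the volume of $\Gamma_\theta$ is proportional to $\sin^a(g\theta/2)\cos^b(g\theta/2)$. Let $\cC_\theta$ be the cone over $\Gamma_\theta$. It is minimal exactly when $\theta=\theta_*$, where $\tan^2(g\theta_*/2)=a/b$.

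For $g=3,6$ only finitely many multiplicities occur, by theorems of Cartan and of Abresch \cite{Ab}. For $g=4$, Ferus, Karcher and M\"unzner \cite{FKM} constructed infinitely many families, most of them inhomogeneous. Stolz \cite{St} proved that every pair $(a,b)$ other than $(2,2)$ and $(4,5)$ belongs to one of their families, and this implies $a+b+1\ge2^{a/2-1}$. Hence the hypothesis of our main theorem excludes only finitely many pairs.

\begin{theorem}\label{main}
There is a constant $C_0$ with the following property. For every isoparametric family with $g=4$ and $b\ge C_0a^2$, there is exactly one connected, complete, properly embedded self-shrinker $\Sigma$ having an end asymptotic to one of the cones $\cC_\theta$, $0<\theta<\pi/4$.

The hypersurface $\Sigma$ has one end and is diffeomorphic to the normal bundle of $F_2$ in $\Sp^n$. Its mean curvature vanishes exactly on one dilate of a hypersurface of the family. The angle of its asymptotic cone satisfies
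\[
\theta/\theta_*\longrightarrow\sqrt{5/2}\qquad\text{as }b/a^2\to\infty .
\]
\end{theorem}

No symmetry of $\Sigma$ is assumed. The minimal cones in Theorem \ref{main} are strictly stable, so the mechanism of \cite{Il} is not available. That mechanism does apply to every unstable family.

\begin{theorem}\label{unstable}
Suppose that $\cC_{\theta_*}$ is unstable, that is, $n^2<4g(n-1)$. Then there are angles $\theta_j\to\theta_*$, on either side of $\theta_*$, such that each $\cC_{\theta_j}$ is the asymptotic cone of a complete, properly embedded self-shrinker.
\end{theorem}

The unstable families are those with $g=2$ and $n\le6$, with $g=3$ and $a\le2$, with $g=4$ and $a+b\le6$, and with $g=6$. The case $g=2$ and the shooting method are due to Angenent, Ilmanen and Vel\'azquez.

The pair $(1,l-2)$ occurs in $\Sp^{2l-1}$ for every $l\ge3$. Lee and Zhao \cite{LZ} proved that every nonflat asymptotically conical self-shrinker models a singularity of a closed embedded flow. Theorem \ref{main} therefore has the following consequence.

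\begin{corollary}
For all sufficiently large $l$, the space $\R^{2l}$ contains a nonflat, complete, properly embedded self-shrinker asymptotic to a regular cone. It is a tangent flow of the mean curvature flow of a closed embedded hypersurface.
\end{corollary}

The constant $C_0$ is not explicit. Among families with $g\ge3$, we leave undecided finitely many pairs with $g=4$, and the two families with $g=3$ and $a\in\{4,8\}$.

The idea behind Theorem \ref{main} is that, for large $b$, the Jacobi operator of the minimal cone has an eigenvalue of size $1/n$. Near the sphere of radius $\sqrt{2n}$, its eigenfunction is close to the Hermite polynomial $x^2-1$. This small eigenvalue balances the quadratic term of the equation at exactly one amplitude.

In Section 2 we reduce the problem to an ordinary differential equation and prove Theorem \ref{unstable}. Section 3 contains a priori estimates for $g=4$. We prove existence in Section 4 and uniqueness in Section 5. Two computations are deferred to Section 6.

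\section{The self-shrinker equation for an isoparametric profile curve}

Let $r=|X|$ and set
\[
M=a+b,\quad N=\frac{2n}g=M+\frac2g,\quad R=\frac{r^2}g,\quad
\tau=\frac g4\log R,\quad \p=\frac{g\theta}2 .
\]
A curve $\gamma$ in the strip $(\tau,\p)\in\R\times(0,\pi/2)$ sweeps out a hypersurface foliated by dilates of the $\Gamma_\theta$. Its mean curvature is constant on the leaves. Its Gaussian area is a constant multiple of $\int_\gamma e^\Phi ds$, where $s$ is Euclidean arclength in the strip and
\[
\Phi=U(\tau)+B(\p),\qquad U'=N-R,\qquad B=a\log\sin\p+b\log\cos\p .
\]
Thus (compare \cite{CS,R}) the hypersurface is a self-shrinker exactly when the unit tangent $T=(\cos\alpha,\sin\alpha)$ satisfies
\begin{equation}\label{geo}
(e^\Phi T)_s=e^\Phi\nabla\Phi,\qquad\text{that is,}\qquad
\alpha_s=h\cos\alpha+(R-N)\sin\alpha .
\end{equation}
Here $h=B'=a\cot\p-b\tan\p$. We call such curves \emph{geodesics}. The function $h$ is decreasing and vanishes at $\p_*=g\theta_*/2$, where $h'=-2M$.

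For a graph $\p(\tau)$ write $D=d/d\tau$ and $p=D\p=\tan\alpha$. Then
\begin{equation}\label{ode}
D\alpha=\frac{Dp}{1+p^2}=h+(R-N)p ,
\end{equation}
and the function $E=\frac12\log(1+p^2)-B(\p)$ satisfies
\begin{equation}\label{energy}
DE=(R-N)p^2 .
\end{equation}
The mean curvature vanishes exactly where $p=0$.

We first recover the ends of \cite{CS}, with their dependence on the cone.

\begin{lemma}\label{ends}
For each $\p_\infty\in(0,\pi/2)$ there is a solution of \eqref{ode} near $\tau=\infty$ with
\[
\p\to\p_\infty,\qquad Rp\to-h(\p_\infty),\qquad D^k\p=O(1/R)\quad(k\ge1).
\]
It depends smoothly on $\p_\infty$, and the estimates are locally uniform in $\p_\infty$. It is constant if $\p_\infty=\p_*$.
\end{lemma}

\begin{proof}
We solve
\[
p(\tau)=-\int_\tau^\infty e^{U(t)-U(\tau)}\big[h(\p)(1+p^2)+(R-N)p^3\big]dt,
\qquad \p=\p_\infty-\int_\tau^\infty p .
\]
Since $\int_\tau^\infty e^{U(t)-U(\tau)}dt\le1/(R-N)$, the right side is a contraction on a ball in the norm $\sup_{R\ge R_1}R|p|$ when $R_1$ is large. It depends smoothly on $\p_\infty$, and the bracket is $h(\p_\infty)+O(1/R)$. By induction, $q=D^kp$ grows at most polynomially in $R$ and satisfies $Dq=(1+o(1))Rq+O(1)$. Integration from infinity gives $q=O(1/R)$.
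\end{proof}

We call this solution the \emph{end with limit $\p_\infty$}. The hypersurface it sweeps out is asymptotic to the corresponding cone.

\begin{lemma}\label{dich}
Let $\p_\infty\ne\p_*$, and let $(\tau_0,\infty)$ be the maximal interval of existence of the end. Then $\tau_0>-\infty$ and $R(\tau_0)<N$. The function $p$ has finitely many zeros, all simple. One of the following occurs.
\begin{enumerate}
\item The end \emph{turns}: it continues as a geodesic, along which $\tau$ has a nondegenerate minimum at $\tau_0$.
\item The end \emph{closes}: $\p$ tends to $0$ or $\pi/2$ as $\tau\downarrow\tau_0$. The closure of the hypersurface is then a smooth, complete, properly embedded self-shrinker, diffeomorphic to the normal bundle of $F_1$ or $F_2$, respectively.
\end{enumerate}
A closing solution is determined by $\tau_0$ and the limit of $\p$ at $\tau_0$.
\end{lemma}

\begin{proof}
At a zero of $p$ we have $\p\ne\p_*$, so $Dp=h\ne0$. The zero is thus a maximum of $\p$ above $\p_*$ or a minimum below $\p_*$. Hence $\p$ crosses $\p_*$ between consecutive zeros.

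By \eqref{energy}, $E$ is monotone near $\tau_0$. Suppose it is bounded above. Then $(\p,p)$ stays in a compact set, so $\tau_0=-\infty$ and $p^2$ is integrable near $-\infty$. As $Dp$ and $D^2p$ are bounded, $p\to0$ and $Dp\to0$. Thus $\p\to\p_*$ and $E$ tends to its absolute minimum. This is impossible, because $E$ exceeds that minimum and increases as $\tau$ decreases in the region $R<N$. So $E\to\infty$, and consequently $R\le N-c$ near $\tau_0$ for some $c>0$.

If $\p=\p_*$ at a point close to $\tau_0$, then $|p|$ is large there. While $|p|$ is large and $\p$ is near $\p_*$, we have $d\alpha/d\p=h/p+R-N\le-c/2$. So, as $\tau$ decreases, $|\alpha|$ increases to $\pi/2$ with no further zero of $p$. It follows that $p$ has finitely many zeros, and $\p$ tends monotonically to a limit $\p_0$ at $\tau_0$.

If $\tau_0=-\infty$, integration of \eqref{ode} shows that $\int h\,d\tau$ is bounded. Then $\p_0=\p_*$ and $\liminf|p|=0$, contradicting $E\to\infty$. So $\tau_0$ is finite. If $0<\p_0<\pi/2$, then $|\alpha|\to\pi/2$ and $\alpha_s\to(R-N)\sin\alpha\ne0$. This is case (1).

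Suppose $\p_0=\pi/2$, the other case being symmetric, and put $\eta=\pi/2-\p$. By \eqref{geo}, $(e^B\cos\alpha)_s=(N-R)e^B\sin^2\alpha$. So, as long as $p<0$,
\begin{equation}\label{flux}
\cos\alpha=e^{-B}\int_0^\eta(N-R)e^B|\sin\alpha|\,d\eta',\qquad
\tau=\tau_0+\int_0^\eta|\cot\alpha|\,d\eta' .
\end{equation}
This gives
\begin{equation}\label{wall}
\cos\alpha\sim\frac{N-R(\tau_0)}{b+1}\,\eta\qquad(\eta\to0).
\end{equation}
It also shows that $d\tau/d\eta=O(\eta)$ and that $d^2\tau/d\eta^2$ is bounded. Near a dilate of $F_2$, the hypersurface is therefore a $C^{1,1}$ radial graph over a tubular neighborhood of $F_2$. It solves the self-shrinker equation almost everywhere, so it is smooth. This gives case (2). Finally, \eqref{flux} is a contraction for $\cos\alpha$ in the supremum norm on a short $\eta$-interval, which proves the last assertion.
\end{proof}

Let $\cN(\p_\infty)$ be the number of zeros of $p$ on $(\tau_0,\infty)$. The zeros are simple, and locally uniformly in $\p_\infty\ne\p_*$ there are none near $\tau=\infty$. Continuous dependence for \eqref{geo} therefore gives the following.

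\begin{lemma}\label{shoot}
The function $\cN$ is lower semicontinuous, and it is constant near every $\p_\infty$ whose end turns.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{unstable}]
The hypothesis says that $N^2<8M$. The derivative $j=\partial\p/\partial\p_\infty$ at $\p_\infty=\p_*$ is a nonzero solution of
\[
D^2j+(N-R)Dj+2Mj=0 .
\]
This equation is oscillatory as $\tau\to-\infty$, so $Dj$ has infinitely many simple zeros. Hence $\cN(\p_\infty)\to\infty$ as $\p_\infty\to\p_*$. Since $\cN$ is finite, it is not constant on any open interval with endpoint $\p_*$. By Lemma \ref{shoot}, each such interval contains the limit of a closing end.
\end{proof}

The next lemma reduces the uniqueness problem to geodesics.

\begin{lemma}\label{reduce}
Let $\Sigma$ be a connected, complete, properly embedded self-shrinker with an end asymptotic to $\cC_\theta$, and let $\p_\infty=g\theta/2$. Then $\p_\infty\ne\p_*$, and the maximal geodesic $\gamma$ extending the end with limit $\p_\infty$ is properly embedded in the strip. If this end closes, then $\Sigma$ is the self-shrinker of Lemma \ref{dich}(2).
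\end{lemma}

\begin{proof}
Wang's theorem \cite{W} states that two connected, properly embedded self-shrinkers outside a ball, with boundary on the sphere and asymptotic to the same regular cone, coincide. So the end of $\Sigma$ is swept out by the solution of Lemma \ref{ends}. Since $\Sigma$ is closed and real analytic, it contains the whole hypersurface swept out by $\gamma$. This excludes $\p_\infty=\p_*$, because a smooth hypersurface cannot contain a nonflat cone.

A self-intersection of $\gamma$ would be transversal, so there is none. If $\gamma$ were not proper, $\Sigma$ would have infinite area in a compact set. The last assertion follows from connectedness.
\end{proof}

\section{A priori estimates for four principal curvatures}

From now on $g=4$, so $R=e^\tau$ and $N=M+\frac12$. We work along an arbitrary sequence of pairs $(a,b)$ with $b/a^2\to\infty$. Limits are taken along this sequence, and assertions are made for its sufficiently late terms. The constants $C,c>0$ do not depend on the term. Put
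\[
A=M-\tfrac32=N-2,\qquad \e=\frac aM=\sin^2\p_*,\qquad x=\sqrt A\,\log\frac RA .
\]
Then $A\to\infty$, $\e\to0$, $a/\sqrt A\to0$, and $D=\sqrt A\,\partial_x$.

\subsection*{The equation near the minimal cone}
Let $f=\sin^2\p$ and $v=f/\e-1$. Since $h\sin2\p=-2M\e v$, equation \eqref{ode} becomes
\begin{equation}\label{veq}
D^2v=(1+p^2)\Lambda+\frac2\e(1-2f)p^2,
\end{equation}
where
\[
\Lambda=(R-N)Dv-2Mv,\qquad p^2=\frac{\e(Dv)^2}{4(1+v)(1-f)} .
\]
With $L=D^2-(R-N)D+2M$, this reads
\begin{equation}\label{LQ}
Lv=Q:=\frac{(1-2f)(Dv)^2}{2(1+v)(1-f)}+p^2\Lambda .
\end{equation}
Direct substitution gives the identity on which everything below rests:
\begin{equation}\label{psi}
L\psi=3\psi,\qquad \psi=\frac{(R-A)^2-A}{R^2}.
\end{equation}
Put $\Psi=A\psi$ and $\rho=(R/A)^Ne^{A-R}$. For any function $\chi$,
\begin{equation}\label{green}
A\,\partial_x\big(\rho(\Psi\chi_x-\chi\Psi_x)\big)=\rho\Psi\,(L\chi-3\chi).
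\end{equation}

On compact $x$-intervals we have
\[
\Psi\to x^2-1,\qquad \rho\to e^{-x^2/2},\qquad A^{-1}L\to\partial_x^2-x\partial_x+2 .
\]
For $|x|\le\sqrt A$ we have $\rho\le Ce^{-x^2/3}$ and $|\Psi|+|\Psi_x|\le C(1+x^2)$. A solution of the limiting Hermite equation that is $O(e^{x^2/4})$ as $x\to\infty$ is a multiple of $x^2-1$. We shall also use
\begin{equation}\label{moments}
\int_\R x^2(x^2-1)e^{-x^2/2}dx=\int_\R(x^2-1)^2e^{-x^2/2}dx=2\sqrt{2\pi}.
\end{equation}

\subsection*{Slope estimates}
The first estimate adapts the convexity of the rotational ends in \cite{KM}.

\begin{lemma}\label{slope}
Consider an end with $\p_\infty\ne\p_*$. Let $I$ be the largest interval $(\tau_1,\infty)$ on which $\p\ne\p_*$.
\begin{enumerate}
\item If $\p_\infty>\p_*$, then $0<p<1$ on $I$, and $|h|\le R-N+1$ on $I\cap\{R\ge N\}$.
\item If $\p_\infty<\p_*$, then $-\tan\p<p<0$ on $I$, and hence $|Dv|\le2$ on $I$.
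\end{enumerate}
In both cases $|p|\le1$ wherever $R\ge N$.
\end{lemma}

\begin{proof}
By the location of the critical points of $\p$, the slope $p$ has the sign of $\p-\p_*$ on $I$. Let
\[
k=\cos\p\,D\alpha+\cos(\p+\alpha)\sin\alpha .
\]
By Lemma \ref{convex}, $Dk=\Gamma k-pP$, where $P>0$ and $\Gamma\sim R$ at infinity. Since $k$ is bounded at infinity, integration from infinity shows that $k$ has the sign of $p$ on $I$.

By the same lemma, $\sin\p+p\cos\p$ increases to $\sin\p_\infty<1$ in case (1), and decreases to $\sin\p_\infty>0$ in case (2). This gives the bounds on $p$. In case (1), $k>0$ implies $D\alpha>-1$, so $|h|=(R-N)p-D\alpha\le R-N+1$ for $R\ge N$.

Finally, $\tan\p_*\le1$, so $|p|\le1$ on $I$. If $R(\tau_1)>N$, then $E\le E(\tau_1)$ for $N\le R\le R(\tau_1)$. Since $B\le B(\p_*)$, we get $|p|\le1$ there too.
\end{proof}

Write $w=|R-N|$. The \emph{right tail} and the \emph{left tail} of a solution are the parts where $w\ge6\sqrt M$, with $R>N$ and $R<N$ respectively. We use the inward parameter $t$, equal to $-\tau$ on the right tail and to $\tau$ on the left tail. Thus $w_t=-R$.

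\begin{lemma}\label{slow}
Let $\p_\infty\ne\p_*$. On the right tail, and also on the left tail if the end closes, we have $\p\ne\p_*$ and $p\ne0$, the function $|\p-\p_*|$ decreases with $t$, and
\[
|Dv|\le8M|v|/w .
\]
\end{lemma}

\begin{proof}
The inequality is equivalent to $w|p|\le4|h|$. Near the outer endpoint of the tail, $\p$ moves toward $\p_*$. By Lemma \ref{ends} and \eqref{wall}, the ratio $w|p|/|h|$ tends there to $1$, $1+1/a$ or $1+1/b$. While $\p$ moves toward $\p_*$,
\[
|h|_t=-|h'||p|,\qquad |p|_t=(1+p^2)(|h|-w|p|).
\]
So $p$ cannot vanish while $h\ne0$. Also, $h$ cannot vanish while $w|p|\le4|h|$, by Gronwall's inequality. At a point where $w|p|=4|h|>0$, Lemma \ref{hprime} gives
\[
(4|h|-w|p|)_t=|p|\big(R-4|h'|+\tfrac34w^2+12h^2\big)\ge|p|\big(\tfrac34w^2-20M\big)>0 .
\]
Hence the inequality persists.
\end{proof}

\begin{lemma}\label{diff}
There is a constant $\ell_0$ with the following property. Let $\p_1,\p_2$ be distinct closing ends, both larger than $\p_*$ on both tails. At all points of their common domain where $w\ge\ell_0\sqrt A$,
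\[
|\alpha_1-\alpha_2|\le\tfrac1{10}\,w\,|\p_1-\p_2| .
\]
\end{lemma}

\begin{proof}
Let $\delta=\p_1-\p_2$, $\beta=\alpha_1-\alpha_2$ and $c_i=\cos\p_i$. Then
\[
D\delta=G\beta,\qquad D\beta=-S\delta+(R-N)G\beta,
\]
where $G\ge1$ and $S>0$ are difference quotients of $\tan$ and of $-h$. Since $\p_i>\p_*$,
\[
S\le M+\frac b{c_1c_2},\qquad \frac1{c_i}\le1+\tan\p_i\le2+\frac{|h(\p_i)|}b .
\]
On the right tail, Lemma \ref{slope}(1) gives $S\le C(M+w^2/b)$.

On the left tail, \eqref{flux} and the concavity of $B$ give $\cos\alpha_i\le N/|h(\p_i)|$. Hence $\cos\alpha_i\le4c_i$. Both $\alpha_i$ are negative, so $G\ge\frac2\pi(\cos\alpha_1\cos\alpha_2)^{-1}$, and therefore $S\le CMG$.

On both tails, $z=\operatorname{sgn}(R-N)\,\beta/\delta$ satisfies
\[
z_t=S-G(wz-z^2).
\]
If $\ell_0$ is large, the bounds on $S$ and $R\le N+w$ show that $(w/10\mp z)_t>0$ wherever $z=\pm w/10$. So the inequality $|z|<w/10$ is preserved as $t$ increases, and with it the condition $\delta\ne0$.

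It remains to check the inequality at the outer endpoints. On the right, the limits of $\p_1$ and $\p_2$ differ, so $z\to0$. On the left, the two values of $\tau_0$ differ by Lemma \ref{dich}. At the larger one, say that of $\p_1$, we have $\delta=\pi/2-\p_2$ and
\[
|\beta|=\tfrac\pi2-|\alpha_2|\le\tfrac\pi2\cos\alpha_2\le2\pi\delta .
\]
Thus $|z|\le2\pi<w/10$ there.
\end{proof}

\section{Existence}

We label an end by $\lambda=\lim_{\tau\to\infty}v$, and consider $1\le\lambda\le2$. In the region $R\ge A/2$, $|R-A|\ge5\sqrt A$, the formulas for $\psi$ and for $D\psi=2A(R-A+1)/R^2$ give
\begin{equation}\label{psibounds}
0<\psi\le1,\qquad (D\psi)^2\le C\psi,\qquad |D^2\psi|\le C,\qquad |D\psi|\le w\psi/4 .
\end{equation}
In particular $\rho\psi^2$ decreases away from $R=A$ in this region, with $|D\log(\rho\psi^2)|\ge w/2$. Where $\psi>0$ we write $v=\mu\psi$. By \eqref{psi},
\begin{equation}\label{Lambda}
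\Lambda=\mu(D^2\psi-3\psi)+(R-N)\psi D\mu .
\end{equation}

\begin{lemma}\label{outer}
There is a constant $K$ such that, for $R\ge A+5\sqrt A$,
\[
|D\mu|\le K/w,\qquad |\mu-\lambda|=O(A^{-1}\log A),\qquad Dv>0 .
\]
Moreover $Av\to\lambda(x^2-1)$ in $C^2$ on compact $x$-intervals, uniformly in $\lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{ends} and \eqref{veq}, $\Lambda\to0$ as $\tau\to\infty$. Hence $R\,D\mu\to3\lambda$. So if $K>6$, the first bound holds near infinity.

Suppose it holds on a half-line contained in $R\ge A+5\sqrt A$. Integration gives the second bound there. By \eqref{psibounds} and \eqref{Lambda},
\[
0<v\le3\psi,\qquad (Dv)^2\le C\psi,\qquad |\Lambda|\le C+K .
\]
Here $C$ is independent of $K$, once $A$ is large depending on $K$. Thus $|Q|\le C(1+\e K)\psi\le C\psi$. Integrating \eqref{green} from infinity, we find
\[
\rho\psi^2|D\mu|\le C\int_\tau^\infty\rho\psi^2\le C\rho\psi^2/w .
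\]
If $K$ is chosen larger than this last $C$, continuation proves the first two bounds on the whole range. They imply $Dv=\mu D\psi+\psi D\mu>0$.

At $x=6$, the value and derivative of $V=Av$ converge to those of $\lambda(x^2-1)$. Also $A^{-1}LV=Q$, and $Q=O(1/A)$ when $x$, $V$ and $V_x$ are bounded. The last assertion follows by continuous dependence.
\end{proof}

In particular $\cN\ge1$ for all $\lambda\in[1,2]$, because $v$ has a nondegenerate minimum near $x=0$.

\begin{proposition}\label{count}
Fix $\lambda\in[1,2]$. If $\lambda>3/2$, then $\cN=1$. If $\lambda<3/2$, then $\cN\ge2$.
\end{proposition}

\begin{proof}
Let $W=A\rho(\Psi V_x-V\Psi_x)$ with $V=Av$. Where $\psi>0$ we have $W=A\rho\Psi^2\mu_x$. By \eqref{green},
\[
W_x=\rho\Psi\,A(Q-3v).
\]
On compact intervals $AQ\to2\lambda^2x^2$. For fixed $\ell\ge6$, Lemma \ref{outer} gives $\limsup|W(\ell)|\le K\ell^3e^{-\ell^2/2}$. Hence, by \eqref{moments},
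\begin{equation}\label{melnikov}
W(-\ell)=-\sqrt{2\pi}\,(4\lambda^2-6\lambda)+o(1)+O(\ell^5e^{-\ell^2/2}).
\end{equation}
We fix $\ell$ large, depending on $\lambda$. For $x\ge-\ell$, the function $Dv$ has exactly one zero.

\emph{The case $\lambda>3/2$.} On $x\le-\ell$ put
\[
z=-\frac{Dv}v,\qquad z_\psi=-\frac{D\psi}\psi,\qquad z_0=\Big(1+\frac3A\Big)z_\psi .
\]
At $x=-\ell$,
\[
A\,\frac{z-z_\psi}{z_\psi}=\frac{-W}{\mu\rho\Psi|\Psi_x|}.
\]
By \eqref{melnikov} this exceeds $3$ if $\ell$ is large. So $z>z_0$ at $x=-\ell$. We claim that this inequality persists as $\tau$ decreases. It then follows that $v>0$ and $Dv<0$ down to $\tau_0$, so $\cN=1$.

With $d=A-R\ge5\sqrt A$ we have $z_\psi=2A(d-1)/(d^2-A)$. Hence $z_\psi^2\le A/5$ and $(N-R)z_\psi\ge2A$. Therefore
\[
m:=(N-R)z_0-2M\ge3 .
\]
At a first point where $z=z_0$ we have $\Lambda=mv$ and $\e<f<1$. By \eqref{veq},
\[
D^2v-mv=\frac{p^2}\e\big(m(f-\e)+2(1-2f)\big)\ge0,
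\]
because the bracket is linear in $f$ and nonnegative at $f=\e$ and $f=1$. Thus $Dz\le z_0^2-m$ at that point. On the other hand, \eqref{psi} gives $Dz_0=(1+3/A)z_\psi^2-m+3$. Hence
\[
D(z_0-z)\ge3-\frac3A\Big(1+\frac3A\Big)z_\psi^2>0 .
\]
This is incompatible with $z>z_0$ for slightly larger $\tau$, and the claim follows.

\emph{The case $\lambda<3/2$.} Now $W(-\ell)\ge c>0$, with $c$ independent of large $\ell$. Suppose that $Dv<0$ on the entire part of the domain where $x\le-\ell$. Then $v>0$ there.

As long as $W>0$ and $R\ge A/2$, we have $D\mu>0$. So $0<\mu\le3$ and $|Dv|\le3|D\psi|$. In particular the solution continues to exist. By \eqref{psibounds} and \eqref{Lambda}, $\Lambda\le C$, so $Q\le C\psi$ and $W_x\le C\rho\Psi^2$. Consequently
\[
W(x)\ge W(-\ell)-C\ell^3e^{-\ell^2/2}\ge c/2
\]
if $\ell$ is large. These bounds therefore hold down to $R=A/2$.

On $A/2\le R\le2A/3$, however, $\rho$ is exponentially small in $A$. So $\mu_x=W/(A\rho\Psi^2)$ is exponentially large there. This contradicts $0<\mu\le3$, and so $Dv$ has a second zero.
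\end{proof}

\begin{corollary}\label{exist}
Fix $1\le\lambda_-<3/2<\lambda_+\le2$. Some end with $\lambda\in[\lambda_-,\lambda_+]$ closes at $\p=\pi/2$ and has $\cN=1$.
\end{corollary}

\begin{proof}
By Lemma \ref{shoot} and Proposition \ref{count}, the set $\{\lambda\in[\lambda_-,\lambda_+]:\cN\le1\}$ is closed, contains $\lambda_+$ and omits $\lambda_-$. At its least element, $\cN$ equals $1$ and is not locally constant. So that end closes. The only critical point of $\p$ is a minimum, so it closes at $\p=\pi/2$.
\end{proof}

\section{Uniqueness}

We first show that an embedded geodesic cannot turn. We then determine its amplitude, and finally we compare two solutions. Throughout we pass to subsequences freely, and we assume that $a$ is either constant or tends to infinity.

\begin{proposition}\label{graphical}
For each term of the sequence, let $\gamma$ be a properly embedded maximal geodesic extending an end with $\p_\infty\ne\p_*$. Then the end closes, and $\sqrt a\,v\to0$ in $C^1$ on compact $x$-intervals.
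\end{proposition}

\begin{proof}
We use the coordinates $x$ and $y=\sqrt A(\p-\p_*)$, and rescale arclength accordingly. Then
\[
\nabla\Phi=\Big(\frac{N-R}{\sqrt A},\frac h{\sqrt A}\Big)\longrightarrow(-x,h_\infty(y)).
\]
If $a$ is constant, the limit domain is $y>-\sqrt a$ and $h_\infty=a/(\sqrt a+y)-(\sqrt a+y)$. If $a\to\infty$, the limit domain is the plane and $h_\infty=-2y$. In both cases the limit potential $\Phi_\infty$ is bounded above and has negative definite Hessian. The axis $y=0$ is a geodesic of the limit.

\emph{Step 1: maxima of $\Phi$.} At a point of a geodesic where $\Phi_s=0$ and $\nabla\Phi\ne0$,
\[
\Phi_{ss}=|\nabla\Phi|^2-\frac{|\Phi_{xx}|\Phi_y^2+|\Phi_{yy}|\Phi_x^2}{|\nabla\Phi|^2}.
\]
We have $|\Phi_{xx}|\le2+|\Phi_x|$, and $|\Phi_{yy}|\le6+\frac{16}9\Phi_y^2$ by Lemma \ref{hprime}. Hence $\Phi_{ss}\ge\frac59|\nabla\Phi|^2-|\nabla\Phi|-8$. So every local maximum of $\Phi$ along a geodesic lies in
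\[
\mathcal K=\{|\nabla\Phi|\le5\}.
\]
These sets lie in $\{|x|\le6\}$ and in a fixed compact subset of the limit domain.

\emph{Step 2: limit geodesics.} We use the parabolicity argument for the Frankel property (compare \cite{IPR}). Let $\sigma$ be a maximal geodesic of $\Phi_\infty$. The parameter $\int e^{-\Phi_\infty}ds$ ranges over all of $\R$. Indeed, an end of finite length approaches $y=-\sqrt a$, where $e^{-\Phi_\infty}$ is not integrable because $a\ge1$. Thus no positive function $J$ on $\sigma$ satisfies $(e^{\Phi_\infty}J_s)_s<0$. This has two consequences.

(a) If $\sigma$ is not the axis, it crosses the axis transversally. Otherwise we could take $J=|y|$, by \eqref{geo}.

(b) The geodesic $\sigma$ is not a limit of pairs of disjoint geodesic arcs of a common potential. Otherwise their normalized difference would converge to a positive Jacobi field, which satisfies
\[
(e^{\Phi_\infty}J_s)_s=-\big(\alpha_s^2-\nabla^2\Phi_\infty(T^\perp,T^\perp)\big)e^{\Phi_\infty}J<0 .
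\]

\emph{Step 3: convergence to the axis.} By Lemma \ref{slope}, $|p|\le1$ for $R\ge N$. Integrating $\alpha_x=\Phi_y-\Phi_xp$ over $1\le x\le2$, we find a point where $\Phi_y$ is bounded. Based at this point, $\gamma$ converges to a maximal limit geodesic $\gamma_\infty$. By \eqref{energy}, $\gamma_\infty$ contains a graph over $x>0$, of slope at most $1$ in absolute value. It has no transversal self-intersection, so it is injective, and it is proper by (b).

Suppose $a$ is constant. After dilation by $\sqrt2$, the curve $\gamma_\infty$ is the profile of a self-shrinker of revolution in $\R^{a+2}$. Kleene and M\o ller \cite[Theorem 3]{KM} proved that such a profile, if it contains a graph over a half-line of the axis of rotation, is either the profile of the cylinder or is not embedded. So $\gamma_\infty$ is the line $y=0$.

Suppose $a\to\infty$. The limit equation is $\alpha_x=xy_x-2y$, and $y=O(x)$. Since $\alpha$ is bounded, integration by parts gives
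\[
y(x)=-x^2\int_x^\infty\xi^{-3}\alpha'(\xi)\,d\xi=O(1/x).
\]
But $|y|$ is nondecreasing for $x\ge7$, by Lemma \ref{slow}. So again $y\equiv0$.

Since $(\p-\p_*)/\p_*=(1+o(1))y/\sqrt a$, it follows that $\sqrt a\,v\to0$ in $C^1$ on compact intervals.

\emph{Step 4: the end does not turn.} Traverse $\gamma$ starting from its conical end, and let $\gamma'$ be the part after it first reaches $x=-10$. We claim that $\gamma'$ misses $\mathcal K$. Otherwise a second sequence of arcs of $\gamma$, disjoint from those in Step 3, converges to a maximal limit geodesic. This geodesic does not cross the axis transversally. By (a) it is the axis, which contradicts (b).

Thus $\Phi$ has no local maximum on $\gamma'$. By properness, $\Phi\to-\infty$ along $\gamma'$. Hence $\Phi$ is nonincreasing on $\gamma'$.

Suppose the end turns, at parameter $s_1$ and at $x=x_1<-10$. For $s>s_1$, equation \eqref{geo} gives
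\[
e^\Phi x_s=\int_{s_1}^se^\Phi\Phi_x\,ds' .
\]
This is positive and increasing while $x<0$, so the curve stays in a compact set until it reaches $x=-9$. At that point the monotonicity of $\Phi$ gives
\[
1\ge x_s\ge\int_{s_1}^s\Phi_x\,ds'\ge\int_{-10}^{-9}\Phi_x\,dx>9 ,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{amplitude}
In the situation of Proposition \ref{graphical}, $Av\to\frac32(x^2-1)$ in $C^2$ on compact intervals. The solution exists for $|x|\le\log A$ and satisfies there
\[
|v|+|v_x|\le C(1+|x|)^C/A .
\]
Moreover $\p>\p_*$ on both tails.
\end{proposition}

\begin{proof}
Let $\omega_0=|v|+|v_x|$ at $x=0$. Then $\omega_0>0$ and $\sqrt a\,\omega_0\to0$. By \eqref{LQ}, $v/\omega_0$ converges on compact intervals to a solution of the Hermite equation. Lemma \ref{slow} gives $|v_x|\le C|v|/|x|$ for $7\le|x|\le\sqrt A$, within the domain of $v$. So the limit is $\pm(x^2-1)$. With $\omega=\pm\omega_0$ and $V=v/\omega$, we have
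\begin{equation}\label{poly}
V\to x^2-1,\qquad |V|+|V_x|\le C(1+|x|)^C\quad\text{for }|x|\le\sqrt A .
\end{equation}

Put $\kappa=\sqrt a\,|\omega|+1/A$ and $Y=\log(1/\kappa)$. Then $Y\to\infty$ and $Y\le\log A$. By \eqref{poly}, $v$ is uniformly small on $[-Y,Y]$, so this interval lies in its domain. On it, \eqref{LQ} gives
\[
Q=A\omega^2(q_1+a\omega q_2),
\]
where
\[
q_1=\frac{(1-2f)V_x^2}{2(1+v)(1-f)},\qquad
q_2=\frac AM\cdot\frac{V_x^2}{4(1+v)(1-f)}\cdot\frac\Lambda{A\omega}.
\]
Both $q_1$ and $q_2$ are polynomially bounded. Both tend to $2x^2$, since $\Lambda/(A\omega)\to2$.

Integrate \eqref{green} with $\chi=v$ over $[-Y,Y]$. The boundary terms are
\[
O(A|\omega|e^{-Y^2/4})=o(A|\omega|\kappa^2)=o\big(|\omega|(1+Aa\omega^2)\big).
\]
Dominated convergence and \eqref{moments} then give
\begin{equation}\label{balance}
(4+o(1))A\omega+(4+o(1))Aa\omega^2=6+o(1).
\end{equation}

Suppose $\omega<0$. Then $\p<\p_*$ on the right tail. Lemma \ref{slope}(2), applied at $x=7$, gives $\sqrt A\,|\omega|\le C$. Hence $a\omega\to0$, and the left side of \eqref{balance} is negative, which is absurd.

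So $\omega>0$, and \eqref{balance} shows that $A\omega$ is bounded. Then $a\omega\to0$ and $A\omega\to3/2$. The remaining assertions follow from \eqref{poly} and Lemma \ref{slow}.
\end{proof}

\begin{proposition}\label{unique}
At most one end with $\p_\infty\ne\p_*$ extends to a properly embedded maximal geodesic.
\end{proposition}

\begin{proof}
Suppose there are two, $v_1$ and $v_2$, along a subsequence. Both satisfy Proposition \ref{amplitude}. Let $d=v_1-v_2$ and $Y=\log A$.

Regard $Q$ as a function of $(x,v,v_x)$. For $|x|\le Y$, on the segment joining the data of the two solutions, \eqref{LQ} and Proposition \ref{amplitude} give
\[
\frac{\partial Q}{\partial v_x}=(1+o(1))Av_x+o\big((1+|x|)^C\big),\qquad
\frac{\partial Q}{\partial v}=o\big((1+|x|)^C\big).
\]
Therefore
\begin{equation}\label{deq}
Ld=k_1d_x+k_0d ,
\end{equation}
where $k_0$ and $k_1$ are polynomially bounded on $[-Y,Y]$, and $k_1\to3x$, $k_0\to0$ on compact intervals.

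Normalize $d$ so that $|d|+|d_x|=1$ at $x=0$. By \eqref{deq}, $d$ converges on compact intervals to a nonzero solution of the Hermite equation. The slopes $p_1,p_2$ are uniformly small on $[-Y,Y]$. So Lemma \ref{diff} shows that $\delta=\p_1-\p_2$ satisfies
\[
|\delta_x|\le(\tfrac1{10}+o(1))|x||\delta|\qquad\text{for }\ell_0+1\le|x|\le Y .
\]
Now $v_1-v_2=\e^{-1}\sin(\p_1+\p_2)\sin\delta$. On $[-Y,Y]$, the factor $\sin(\p_1+\p_2)$ equals $(2+o(1))\sqrt\e$, and its logarithmic $x$-derivative is $o(1)$. Hence
\[
|d|+|d_x|\le Ce^{x^2/10}\qquad\text{for }|x|\le Y .
\]
After a change of sign, it follows that $d\to x^2-1$.

Integrate \eqref{green} with $\chi=d$ over $[-Y,Y]$. The boundary terms are $O(Ae^{-Y^2/5})=o(1)$. By \eqref{deq} and dominated convergence,
\[
0=\int_\R(x^2-1)\big(6x^2-3(x^2-1)\big)e^{-x^2/2}dx=6\sqrt{2\pi},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
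Take any sequence of pairs with $b/a^2\to\infty$. For its late terms, Corollary \ref{exist} and Lemma \ref{dich} give a complete, properly embedded self-shrinker with one end. It is diffeomorphic to the normal bundle of $F_2$, and its mean curvature vanishes on exactly one leaf. By Lemma \ref{reduce} and Propositions \ref{graphical} and \ref{unique}, there is no other self-shrinker as in the theorem. Since the sequence was arbitrary, the constant $C_0$ exists.

The numbers $\lambda_\pm$ in Corollary \ref{exist} may be taken arbitrarily close to $3/2$. So the unique solution satisfies
\[
\frac{\sin^22\theta}{\sin^22\theta_*}=1+\lambda\longrightarrow\frac52 .
\]
As $\theta_*\to0$, this gives $\theta/\theta_*\to\sqrt{5/2}$.
\end{proof}

\section{Appendix: two computations}

\begin{lemma}\label{hprime}
On $(0,\pi/2)$ we have $|h'|\le5M+\frac{16}9h^2$.
\end{lemma}

\begin{proof}
We have $|h'|=M+a\cot^2\p+b\tan^2\p$. If $a\cot^2\p\ge4b$, then $h\ge\frac34a\cot\p$ and $b\tan^2\p\le a/4$. So $|h'|\le M+a/4+\frac{16}9h^2$. The case $b\tan^2\p\ge4a$ is symmetric. In the remaining case $|h'|\le5M$.
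\end{proof}

\begin{lemma}\label{convex}
Let $g=4$. Along a solution of \eqref{ode}, put $u=R\sin\p$ and
\[
u'=\frac{du}{dR}=\sin\p+p\cos\p,\qquad k=\cos\p\,D\alpha+\cos(\p+\alpha)\sin\alpha .
\]
Then $Du'=k/\cos^2\alpha$ and $Dk=\Gamma k-pP$, where
\[
\Gamma=\frac{R-N}{\cos^2\alpha}+\frac{\cos(\p+2\alpha)}{\cos\p},\qquad
P=\frac{a\cos\p}{\sin^2\p}+\frac{\cos^2(\p+2\alpha)}{2\cos\p}.
\]
\end{lemma}

\begin{proof}
The formula for $Du'$ follows by differentiation. Using \eqref{ode} and $N=M+\frac12$, we can write
\[
k=(R-N)u'-u+\frac a{\sin\p}+\frac12\sin(\p+2\alpha).
\]
Since $Du=Ru'$, it follows that
\[
Dk=(R-N)Du'-\frac{ap\cos\p}{\sin^2\p}+\frac12\cos(\p+2\alpha)(p+2D\alpha).
\]
The definition of $k$ gives $p+2D\alpha=\big(2k-p\cos(\p+2\alpha)\big)/\cos\p$, and the result follows.
\end{proof}

\end{document}
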